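\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Optimal rulings in singular genuine rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Florit and Guimar\~aes proved that two isometric immersions of a compact
manifold $M^n$ in Euclidean codimensions $p$ and $q$, with $p+q<n$, almost
everywhere either extend isometrically, possibly with singularities, or have
common rulings of dimension at least $n-p-q+3$. We raise this bound by one
when one of the immersions is a hypersurface, and show that it is optimal
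whenever $p,q\ge2$ and $p+q\ge5$. In particular, for $n\ge6$, compact
hypersurfaces are singularly genuinely rigid in codimension four, while
singular genuine rigidity fails for $(p,q)=(2,3)$.
\end{abstract}

\section{Introduction}

A compact Euclidean submanifold of low codimension is expected to have few
isometric deformations. Sacksteder \cite{S} established this for
hypersurfaces, and Dajczer and Gromoll \cite{DG} in codimension two. In
higher codimension one has to discard the deformations inherited from a
larger submanifold, which leads to the genuine rigidity of Dajczer and Florit
\cite{DF2}. Florit and Guimar\~aes \cite{FG} allowed the larger submanifold
to be singular, and obtained the strongest global theorem that we know of.
See \cite{DJ} for an infinitesimal counterpart and \cite{G1,G2} for later
local results.

We use the terminology of \cite{FG}. Isometric immersions
$f\colon M^n\to\R^{n+p}$ and $\hat f\colon M^n\to\R^{n+q}$ {\it singularly
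extend isometrically} if $M^n$ embeds in a manifold $N$ of larger dimension
to which they extend as smooth maps that induce the same metric and are
immersions on $N\setminus M$. If this happens on no open subset, $\hat f$ is
a {\it strongly genuine deformation} of $f$. If, for every $\hat f$, it
happens on an open dense subset, $f$ is {\it singularly genuinely rigid} in
$\R^{n+q}$. The immersions are {\it mutually $d$-ruled} if both send the
leaves of one $d$-dimensional foliation to open pieces of affine subspaces.

Let $M^n$ be compact and $p+q<n$. Theorem~1 of \cite{FG} states that, on each
component of an open dense subset, $f$ and $\hat f$ singularly extend
isometrically or are mutually $d$-ruled with
\begin{equation}\label{old}
d\ge n-p-q+3.
\end{equation}
Corollary~2 there removes the second alternative for $p+q\le4$. It is natural
to ask whether it can always be removed and, if not, whether \eqref{old} can
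be improved. Our first result improves both statements for hypersurfaces.

\begin{theorem}\label{hyp}
Let $f\colon M^n\to\R^{n+1}$ and $\hat f\colon M^n\to\R^{n+q}$ be isometric
immersions of a compact manifold, with $1+q<n$. On each component of an open
dense subset, $f$ and $\hat f$ singularly extend isometrically, or they are
mutually $d$-ruled with $n-q+3\le d\le n-2$. In particular, only the first
alternative occurs if $q\le4$.
\end{theorem}

Our second result answers both questions in all the remaining codimensions.

\begin{theorem}\label{sharp}
Let $p,q\ge2$ and $5\le p+q<n$. There are a smooth metric on the sphere $S^n$,
isometric immersions $f\colon S^n\to\R^{n+p}$ and
$\hat f\colon S^n\to\R^{n+q}$, and a nonempty open set $U$ such that
$\hat f|_U$ is a strongly genuine deformation of $f|_U$, and the largest
common rulings on any open subset of $U$ have dimension exactly $n-p-q+3$.
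\end{theorem}

\begin{corollary}\label{cor}
Let $p,q\ge1$ and $p+q<n$, and assume that $p+q\le5$ or $\min\{p,q\}\ge2$.
All compact submanifolds $M^n$ of $\R^{n+p}$ are singularly genuinely rigid
in $\R^{n+q}$ if and only if $p+q\le4$ or $\{p,q\}=\{1,4\}$.
\end{corollary}

One case remains open: we do not know whether the second alternative in
Theorem~\ref{hyp} occurs for some $q\ge5$. That theorem rests on the following
local result.

\begin{theorem}\label{local}
Let $\hat f\colon M^n\to\R^{n+q}$ be a strongly genuine deformation of
$f\colon M^n\to\R^{n+1}$. Suppose that at each point $f$ and $\hat f$ have
unit normal vectors with the same shape operator. Then, on each component of
an open dense subset, they are mutually $d$-ruled with $n-q+3\le d\le n-2$.
\end{theorem}

The extensions in \cite{FG} are swept out by straight lines issuing from
$M^n$. We look instead for curved ones. In the borderline case of \eqref{old}
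this leads to a Cauchy problem for Darboux's equations of conjugate nets
\cite{D}, which Guajardo \cite{G1} has already used to describe genuine
deformations of hypersurfaces. For $p=1$ the characteristics are real, and we
solve the problem. For $(p,q)=(2,3)$ a surface can have two directions of
extension, both with complex characteristics. By moving it infinitely often
in these two directions we reach a surface that extends in neither, and the
whole motion fits in a compact submanifold. The mechanism is Hadamard's
instability; see \cite{Me,LMX} for nonlinear versions. We prove the form of
it that we need.

Section~\ref{sphi} collects the properties of the basic flat bilinear form.
Theorem~\ref{local} is proved in Section~\ref{shyp}, the unstable Cauchy
problem is studied in Section~\ref{sell}, and the global statements are
deduced in Section~\ref{sglob}.

\section{The flat bilinear form $\phi$}\label{sphi}

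Let $E=\R^{n+p,n+q}$ be $\R^{n+p}\times\R^{n+q}$ with the difference of the
two inner products, extended complex bilinearly when needed. A map into $E$
is {\it null} if it pulls back the inner product to zero. Thus pairs of
isometric immersions are the same as null immersions $G=(f,\hat f)$. Locally,
the pair singularly extends isometrically if and only if $G$ is the
restriction to a hypersurface of a null map $F\colon N^{n+1}\to E$ that is an
immersion off that hypersurface. We then say that $G$ {\it extends}. In
coordinates, every null map satisfies
\begin{equation}\label{null}
\la F_{ab},F_c\ra=0,
\end{equation}
since this expression is symmetric in $a,b$ and skew in $b,c$.

Identify $TM$ with $T=dG(TM)$, and let $O$ be the span of the first and second
derivatives of $G$. The second derivative modulo $T$ is a symmetric form
$\beta$ with values in $T^\perp/T=T_f^\perp M\oplus T_{\hat f}^\perp M$. It is
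the sum of the two second fundamental forms, and its values span $O/T$. Pairs
of unit normals with the same shape operator are, up to scale, the nonzero
null vectors of $O^\perp/T$.

A bundle $R$ of null subspaces of $E$ over a manifold $P$ is {\it horizontal}
if the derivatives of its sections lie in $R^\perp$. In this case set
$$
\phi(Z,v)=\phi^Zv=d_Zv \bmod R\ \in R^\perp/R,\qquad Z\in TP,\ v\in R.
$$
Taking the exterior derivative of $\la dv,w\ra=0$ shows that $\phi$ is flat in
the sense of Moore \cite{Mo}:
$\la\phi^Xv,\phi^Zw\ra=\la\phi^Zv,\phi^Xw\ra$. By \eqref{null}, the tangent
bundle of a null immersion is horizontal. So is $R=T\oplus\R\xi$ for a null
section $\xi\notin T$ of $O^\perp$, and then $\phi$ is the form $\phi_\tau$ of
\cite{DF2,FG} for an isometry $\tau$ of line bundles.

Suppose that, for a vector field $Y$, the space $\im\phi^Y$ has constant
dimension, is nondegenerate, and contains every $\im\phi^Z$. By flatness,
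every $\phi^Z$ vanishes on $\cN=\ker\phi^Y$, and the operators
$B_Z=(\phi^Y)^{-1}\phi^Z$ on $R/\cN$ commute and are symmetric for
$\la\phi^Y\cdot,\phi^Y\cdot\ra$. Locally, fix linear functionals
$\ell=(\ell_1,\dots,\ell_d)$ on $E$ that restrict to a basis of $\cN^*$, and
identify $R/\cN$ with $R\cap\ker\ell$. Suppose further that this bundle,
complexified if necessary, is the sum of smooth common eigenbundles
$R_1,\dots,R_s$, with $B_Z=a_i(Z)$ on $R_i$ and the one-forms $a_i$ pointwise
distinct. Since $a_i(Y)=1$, these forms are pairwise linearly independent.

\begin{lemma}\label{str}
In this situation the following hold.
\begin{enumerate}
\item[(a)] $a_i\wedge da_i=0$.
\item[(b)] For a section $v$ of $R_i$ we have
$dv\equiv\nabla v+\sum_{j\ne i}a_jv_j \bmod a_i$, where $\nabla v$ is an
$R_i$-valued one-form and $v_j$ is a section of $R_j$.
\item[(c)] If $F\colon P\to E$ and $dF$ takes values in $R$, then the
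$R_j$-component of $dF$ is $a_j$ times a section of $R_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $R$-valued one-form $\omega$ with components $\omega_j$ in $R_j$ satisfies
$d\omega\equiv\sum a_j\wedge\phi^Y\omega_j$ modulo $R$. For $\omega=dF$ this
gives (c). If $v$ is a section of $R_i$, then $\omega=dv-a_i\,d_Yv$ takes
values in $R\cap\ker\ell$. Wedging its derivative with $a_i$ we get
$$
a_i\wedge da_i\;\phi^Yv+\sum_{j\ne i}a_i\wedge a_j\wedge\phi^Y\omega_j=0.
$$
The terms lie in independent subspaces, so each vanishes. This gives (a) and
(b).
\end{proof}

\section{Extensions of hypersurfaces}\label{shyp}

In this section we prove Theorem~\ref{local}. The first two lemmas are
variants of the ruled extension arguments of \cite{DT,DF1,FG}.

\begin{lemma}\label{ruledext}
Suppose that $O/T$ has constant rank, is nondegenerate, and equals
$\beta(Y,TM)$ for a vector field $Y$. If $O^\perp/T$ has a nonzero null
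vector, then $G$ extends locally.
\end{lemma}

\begin{proof}
For a section $w$ of $O^\perp$, the form $dw$ takes values in
$T^\perp=O+O^\perp$, and the trilinear form $\la d_Xw,\beta(X',Z)\ra$ is
symmetric. After adding a tangent field to $w$ we have $d_Yw\in O^\perp$. Then
$\la d_Xw,\beta(Y,Z)\ra=0$ for all $X,Z$, so $dw$ takes values in $O^\perp$.
Choose such sections $w_a$ forming a frame of $O^\perp/T$, and write
$dw_a\equiv\sum\omega_{ab}w_b$ modulo $T$. The connection $\omega$ is metric,
and $d^2w_a=0$, read modulo $O$, says that it is flat. Hence there is a null
section $w\notin T$ of $O^\perp$ with $dw$ tangent. The map $G+tw$ is a null
immersion for small $t$.
\end{proof}

For the rest of the section assume the hypotheses of Theorem~\ref{local}.
Near each point of an open dense subset there are a smooth null section
$\xi\notin T$ of $O^\perp$ and, for $R=T\oplus\R\xi$, a vector field $Y$ such
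that $\phi^Y$ has constant rank $r$, maximal among all $\phi^Z$. Since $p=1$,
the bundle $R^\perp/R$ is definite, of rank $q-1$. Put $\cN=\ker\phi^Y$ and
$d=\dim\cN=n+1-r$.

\begin{lemma}\label{rul}
Every $\phi^Z$ vanishes on $\cN$. Moreover, $\cN\subset T$,
$\beta(\cN,\cN)=0$, and $f,\hat f$ are mutually ruled by $\cN$.
\end{lemma}

\begin{proof}
The first claim is Moore's \cite{Mo}: $\phi^Z\cN$ lies in $\im\phi^Y$ by
maximality of the rank, and is orthogonal to it by flatness. So, for a section
$v$ of $\cN$, the differential of $G+tv$ takes values in $R$, and this map is
null. It is an immersion for small $t\ne0$ if $v\notin T$, or if $v$ is
tangent and $\beta(v,v)\ne0$. As $G$ extends nowhere, $\cN\subset T$ and
$\beta(\cN,\cN)=0$. For sections $v,w$ of $\cN$ it follows that $d_vw\in T$,
so $\phi(v,d_vw)=\phi(d_vw,v)=0$. Commuting derivatives gives
$\phi(Z,d_vw)=\phi(v,d_Zw)$. By flatness,
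$$
\la\phi(Z,d_vw),\phi(Z,d_vw)\ra=\la\phi(Z,d_Zw),\phi(v,d_vw)\ra=0.
$$
Thus $d_vw\in\cN$, and $\cN$ is integrable with affine leaves.
\end{proof}

\begin{proposition}\label{darb}
There is no open set on which $\im\phi^Z\subset\im\phi^Y$ for all $Z$.
\end{proposition}

\begin{proof}
Suppose that $U$ is such a set, which we shrink freely. We construct an
extension of $G$ in four steps.

\smallskip\noindent{\it Step 1: the Cauchy data.}
By definiteness the $B_Z$ are simultaneously diagonalizable over $\R$, so
Lemma~\ref{str} applies. By (c), $dG$ modulo $\cN$ is a sum of $s$ terms of
rank at most one, and it has rank $n-d=r-1$. So either $s=r$, the {\it simple
case}, or $s=r-1$ and exactly one eigenbundle has rank two, the {\it double
case}.

By (a), each $a_i$ is a multiple of the differential of a function. Along its
level sets, $\nabla$ in (b) is a connection on $R_i$. It is flat: by (b)
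applied to $v_j$, the form $d(a_jv_j)$ has no $R_i$-component on a level set,
so the $R_i$-component of $d^2v=0$ is the curvature. Choose frames that are
parallel along the level sets. We obtain a frame $X_1,\dots,X_r$ of
$R\cap\ker\ell$ and corresponding functions $u_1,\dots,u_r$, vanishing at a
base point. In the double case $X_1,X_2$ span the eigenbundle of rank two,
$u_1=u_2$, and $du_2,\dots,du_r$ are independent. We may then prescribe
$X_1,X_2$ along a curve, parametrized by $u_1$, on which $u_3=\dots=u_r=0$. We
take them orthogonal there for $\la\phi^Y\cdot,\phi^Y\cdot\ra$, and such that
$dG$ has a nonzero component along each.

Let $W_1,\dots,W_d$ be the frame of $\cN$ dual to $\ell$. Put
$t_\alpha=\ell_\alpha(G)$ and $W_0=G-\sum t_\alpha W_\alpha$. All $dW_\alpha$
take values in $R\cap\ker\ell$. Let $I$ run over the Latin indices
$1,\dots,r$ and the Greek indices $0,\dots,d$, regarded as distinct, and let
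$J\ne I$ run over the Latin indices and a symbol $*$. Set $b_{i*}=X_i$,
$b_{\alpha*}=W_\alpha$ and $du_\alpha=du_*=0$. By (b) and (c) there are
functions $b_{Ij}$ such that
\begin{equation}\label{tang}
db_{IJ}\equiv\sum_{k\ne I,J}b_{Ik}b_{kJ}\,du_k \mod du_I,\,du_J
\end{equation}
holds for $J=*$. Differentiating this on the level sets of $u_I$ (on $U$ if
$I$ is Greek) and taking the coefficient of $X_j$ gives \eqref{tang} for
$J=j$. In the double case $b_{12}$ and $b_{21}$ remain undefined and their own
equations are omitted. In the other equations they only multiply forms that
are factored out. Finally,
$$
dG=\sum_i H_iX_i\,du_i+\sum_{\alpha\ge1} W_\alpha\,dt_\alpha,\qquad
H_i=b_{0i}+\sum_{\alpha\ge1}t_\alpha b_{\alpha i}.
$$

\noindent{\it Step 2: the map $u=(u_1,\dots,u_r)$ has rank $r-1$.}
This is clear if no $H_i$ vanishes, which includes the double case. Otherwise
we may assume that $H_1\equiv0$. Then the other $H_j$ do not vanish, and the
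$u_j$, $j\ge2$, together with the $t_\alpha$ are coordinates on $U$. From
$dH_1=0$ and \eqref{tang} we get a function $c$ such that
\begin{equation}\label{nu}
\sum_{j\ge2}H_jb_{j1}\,du_j+\sum_{\alpha\ge1} b_{\alpha1}\,dt_\alpha=c\,du_1 .
\end{equation}
Writing $dX_j=Y_j\,du_j+\sum_{k\ne j}b_{jk}X_k\,du_k$, we find
$$
\beta=\sum_{j\ge2}H_jY_j\,du_j^2+cX_1\,du_1^2 \mod T.
$$
Modulo $R$, the $Y_j$ are independent vectors of a definite space. If $c$
vanished on an open set, Lemma~\ref{ruledext} would give an extension. So we
may assume that $c\ne0$. The forms $du_j$, $j\ge2$, vanish on $\cN$, and
$\beta(\cN,\cN)=0$ now shows that $du_1$ does too. Hence $u$ has rank $r-1$.

By \eqref{tang}, the $b_{IJ}$ descend to the hypersurface
$S=u(U)=\{\psi=0\}$ of $\R^r$.

\smallskip\noindent{\it Step 3: Darboux's system.}
We extend these data to a solution near $0\in\R^r$ of
\begin{equation}\label{sys}
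\partial_kb_{IJ}=b_{Ik}b_{kJ},\qquad k\ne I,J,
\end{equation}
by the classical method of \cite{D}; see also \cite{BJK}. In the simple case
the $du_i$ are pairwise independent on $S$, so at least three of the
$\partial_k$ are transversal to $S$. In the double case $S=\{u_1=u_2\}$. Thus
for each $(I,J)$ we can fix $k(I,J)\ne I,J$ with $\partial_{k(I,J)}$
transversal to $S$, except for $\{I,J\}=\{1,2\}$ in the double case.

For these exceptional unknowns we give data on the plane
$\Pi=\{u_3=\dots=u_r=0\}$. Let $\bar X_1(t),\bar X_2(t)$ be the data at
$(t,t,0,\dots,0)$. We set $b_{12}=0$ on $\Pi$, so that \eqref{sys} forces,
on $\Pi$,
$$
X_1=\bar X_1(u_1),\qquad
X_2=\bar X_2(u_2)+\int_{u_2}^{u_1}b_{21}(t,u_2)\bar X_1(t)\,dt .
$$
We choose $b_{21}$ so that $\la X_1,X_2\ra=0$ on $\Pi$. This is possible for
the following reason. The function $\la\bar X_1(u_1),\bar X_2(u_2)\ra$ and its
first two $u_1$-derivatives vanish on the diagonal, because $R$ is horizontal
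and $\la\bar X_1',\bar X_2'\ra=0$. The kernel $\la\bar X_1(u_1),\bar X_1(t)\ra$
and its first $u_1$-derivative vanish at $u_1=t$, while the second equals
$-\la\bar X_1',\bar X_1'\ra\ne0$. So $\la X_1,X_2\ra=0$ is equivalent to its
third $u_1$-derivative. That is a Volterra equation of the second kind for
$b_{21}$, and it has a smooth solution.

Put $\Delta_{IJ,k}=\partial_kb_{IJ}-b_{Ik}b_{kJ}$. We first impose only
$\Delta_{IJ,k(I,J)}=0$ and, for the exceptional unknowns,
$\sum_{k\ge3}u_k\Delta_{IJ,k}=0$. Each unknown is then its datum plus an
integral over a segment that starts on $S$ or on $\Pi$. There are arbitrarily
small neighborhoods $\Omega$ of $0$ that contain the segments of all their
points: cubes in the double case, and the sets $\{|u|+C|\psi(u)|<\delta\}$,
with $C$ large, in the simple case. Picard iteration gives a solution on such
an $\Omega$. It is smooth, since its derivatives of any order satisfy linear
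equations of the same kind with the same top order coefficients.

Now we show that all the $\Delta$'s vanish. Direct computation gives
\begin{multline*}
\partial_l\Delta_{IJ,k}-\partial_k\Delta_{IJ,l}\\
=\Delta_{Il,k}b_{lJ}+b_{Il}\Delta_{lJ,k}-\Delta_{Ik,l}b_{kJ}-b_{Ik}\Delta_{kJ,l}.
\end{multline*}
For a nonexceptional pair, \eqref{tang} says that along $S$ the covector
$\sum_l\Delta_{IJ,l}du_l$ is a combination of $du_I,du_J,d\psi$. Evaluation on
$\partial_{k(I,J)}$ shows that $d\psi$ does not occur, so $\Delta_{IJ,l}=0$ on
$S$. Integrating the identity above with $k=k(I,J)$ we obtain
$|\Delta_{IJ,l}|\le C\operatorname{diam}(\Omega)\sup_\Omega|\Delta|$. For an
exceptional pair the same bound follows from the homotopy formula of the
Poincar\'e lemma in the variables $u_3,\dots,u_r$, since the form
$\sum_{k\ge3}\Delta_{IJ,k}du_k$ vanishes on the radial field. Taking $\Omega$
small we get $\Delta=0$, which is \eqref{sys}.

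\smallskip\noindent{\it Step 4: the extension.}
For Latin or nonzero Greek indices $I,I'$, possibly equal, put
$g_{II'}=\la b_{I*},b_{I'*}\ra$. By \eqref{sys},
$\partial_kg_{II'}=b_{Ik}g_{kI'}+b_{I'k}g_{Ik}$ for $k\ne I,I'$. These
functions vanish on $S$, and in the double case $g_{12}$ vanishes on $\Pi$. The
same estimate shows that they vanish identically. Define
$$
F(u,t)=W_0(u)+\sum_{\alpha\ge1}t_\alpha W_\alpha(u),\qquad
(u,t)\in\Omega\times\R^d .
$$
The domain has dimension $n+1$, and $G=F\circ j$ for the embedding $j=(u,t)$
of $U$. The partial derivatives of $F$ are $H_iX_i$ and $W_\alpha$. So $F$ is
null and, near $j(U)$, it is an immersion wherever no $H_i$ vanishes. It
remains to consider the case $H_1\equiv0$ on $U$. The derivatives
$\partial H_1/\partial u_j=H_jb_{j1}$, $j\ge2$, and
$\partial H_1/\partial t_\alpha=b_{\alpha1}$ are not all zero, by \eqref{nu}
and $c\ne0$. Hence the zero set of $H_1$ is locally exactly $j(U)$. In all
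cases $G$ extends, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
By Lemma~\ref{rul}, we only need to estimate $d=n+1-r$. By
Proposition~\ref{darb}, $\phi^Y$ is not onto $R^\perp/R$. So $r\le q-2$, that
is, $d\ge n-q+3$. If $d=n$, then $\beta=0$ and Lemma~\ref{ruledext} gives an
extension.

Suppose that $d=n-1$, and write $G=W_0(u)+\sum t_\alpha W_\alpha(u)$ with
$u\in\R$ and the $W_\alpha$, $\alpha\ge1$, spanning $\cN$. Where
$\beta(\cN,TM)\ne0$, the bundle $R$ is spanned by these $W_\alpha$, their
derivatives and $W_0'$. It is thus constant along the rulings, and all the
$\phi^Z$ are proportional, against Proposition~\ref{darb}. So
$\beta(\cN,TM)=0$, and $O/T$ is spanned by $\beta(\partial_u,\partial_u)$.
This vector is not null, because $\partial_u\notin\cN$ forces
$\phi(\partial_u,\partial_u)\ne0$. Lemma~\ref{ruledext} again gives an
extension. Therefore $d\le n-2$.
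\end{proof}

\section{Null surfaces in $\R^{4,5}$}\label{sell}

Here we study the surfaces from which the examples of Theorem~\ref{sharp} are
built.

\subsection*{Elliptic surfaces}

Let $g$ be a null immersion of a planar domain in $\R^{4,5}$ such that $O/T$
has signature $(1,2)$. Then $O^\perp/T$ is a Lorentzian plane, so there are
exactly two null $3$-spaces $R^\pm$ with $T\subset R^\pm\subset O^\perp$. For
$w\in O^\perp$ consider the binary cubic form $Q(w)=\la w,\partial^3g\ra$. We
call $g$ {\it elliptic} if, for each sign, $R^\pm\otimes\C$ has a basis
$X_1$, $X_2=\bar X_1$, $X_3=\bar X_3$, with no $X_i$ in $T\otimes\C$, such that
\begin{equation}\label{cube}
Q(X_i)=\theta_i^3
\end{equation}
for pairwise independent linear forms $\theta_i$. The plane spanned by three
distinct points of a twisted cubic meets it transversally. Hence ellipticity
is a $C^3$-open condition on null immersions, and the lines of the $X_i$ are
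smooth functions of the $3$-jet.

We have $\la\phi(Z,w),\partial^2g\ra=-Q(w)(Z,\cdot,\cdot)$ and
$O/T\cong(R^\pm)^\perp/R^\pm$. So $\phi(Z,X_i)=\theta_i(Z)\eta_i$ for a basis
$\eta_i$, and Lemma~\ref{str} applies. By part (c), $dg=\sum\vartheta_iX_i$
with $\vartheta_i$ a multiple of $\theta_i$. This multiple is nonzero, as
otherwise the other two $X_j$ would be tangent.

For an example, write $\R^{4,5}=\C^3\oplus\R^{1,2}$, where $\C^3$ carries the
real part of its standard bilinear form. Let $\Psi$ be a primitive of
$(1-z^2,i(1+z^2),2z)$, and consider the null immersion
$$
G_0(z,u)=(\Psi(z),u,\cos u,\sin u),\qquad (z,u)\in\C\times\R .
$$
Put $g_0(z)=G_0(z,\re z+c(z))$, where $c$ is a real cubic form. The vectors
$\partial_z^2G_0$, $\partial_{\bar z}^2G_0$, $\partial_u^2G_0$ are orthogonal
and not null. It follows that at $z=0$ the space $O/T$ has signature $(1,2)$,
and that \eqref{cube} holds on $R^+=\im dG_0$ with the $X_i$ proportional to
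$\partial_zG_0,\partial_{\bar z}G_0,\partial_uG_0$ and the $\theta_i$ to
$dz,d\bar z,d\re z$. Let $\xi^+=\partial_uG_0$ and $\xi^-\in R^-\setminus T$ at
this point. The form $c$ affects neither the $2$-jet of $g_0$ nor $Q|_{R^+}$,
and it adds $\la\xi^+,\xi^-\ra\partial^3c$ to $Q(\xi^-)$. Since
$\la\xi^+,\xi^-\ra\ne0$, we can choose $c$ so that $Q(\xi^-)=Q(\xi^+)$. Then
\eqref{cube} also holds on $R^-$, and $g_0$ is elliptic near $0$.

Fix a linear map $\pi\colon\R^{4,5}\to\R^3$ that, at this point, is injective
on both $R^\pm$ and sends $T$ to $\{y_3=0\}$. Reparametrize $g_0$ on a small
disc $V$ so that $\pi g_0$ is a graph. A null immersion $g$ of a subdisc is
{\it admissible} if $\pi g(x)=(x,h(x))$ and $g$ is $\delta_0$-close to $g_0$ in
$C^3$. Here $V$ and $\delta_0$ are so small that $g$ is elliptic, $\pi$ is
injective on $R^\pm$, and $y_3(\pi X_i)\ne0$. We normalize $y_3(\pi X_i)=1$,
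put $e_i=\pi X_i$, and write $\Sigma_g$ for the graph of $h$.

\begin{lemma}\label{ck}
Let $g$ be admissible and analytic near a closed disc. For each sign there is
an analytic null immersion $g^\pm$ of a neighborhood of $\Sigma_g$ in $\R^3$
with $\pi g^\pm(y)=y$ and $g^\pm(x,h(x))=g(x)$, whose tangent space along
$\Sigma_g$ is $R^\pm$.
\end{lemma}

\begin{proof}
We use Janet's device \cite{J}. Prescribe $F=g$ and $F_t=\xi$ at $t=0$, where
$\xi$ is an analytic section of $R^\pm\setminus T$. The six vectors
$F_t,F_i,F_{ij}$ are independent, so the equations
$$
\la F_{tt},F_t\ra=0,\qquad\la F_{tt},F_i\ra=0,\qquad
\la F_{tt},F_{ij}\ra=\la F_{ti},F_{tj}\ra
$$
can be solved for $F_{tt}$, say by the solution of least Euclidean norm. The
Cauchy--Kovalevskaya theorem gives $F$. The functions $\la F_t,F_t\ra$,
$\la F_t,F_i\ra$, $\la F_t,F_{ij}\ra$, $\la F_i,F_j\ra$ vanish at $t=0$, and
one checks in this order that their $t$-derivatives vanish. Take
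$g^\pm=F\circ(\pi F)^{-1}$.
\end{proof}

\subsection*{Extensions and conjugate nets}

A {\it net} on an open subset of $\R^3$ is a complex frame
$e_1,e_2=\bar e_1,e_3=\bar e_3$, with third components equal to $1$, together
with functions $\gamma_{ij}$ such that, for distinct $i,j,k$,
\begin{equation}\label{net}
d_{e_j}e_i=\gamma_{ij}(e_j-e_i),\qquad
e_k(\gamma_{ij})=\gamma_{ik}\gamma_{kj}-\gamma_{ij}(\gamma_{ik}+\gamma_{kj}).
\end{equation}
The second equation follows from the first by comparing the coefficients of
$e_j$ in $[d_{e_k},d_{e_j}]e_i=d_{[e_k,e_j]}e_i$. An admissible $g$ and a sign
determine {\it boundary values} on $\Sigma_g$: the $e_i$ defined above, and
the $\gamma_{ij}$ given by
\begin{equation}\label{bv}
d_Ze_i=\sum_{j\ne i}\gamma_{ij}\vartheta_j(Z)(e_j-e_i),\qquad
0\ne Z\in\ker\theta_i .
\end{equation}
These $\gamma_{ij}$ are smooth functions of the $4$-jet of $g$, affine in
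$\partial^4g$. We say that $g$ {\it bounds a net of size $K$ at $x_0$}, for the
given sign, if on one of the two half cylinders
$$
|x-x_0|<1/K,\qquad 0<y_3-h(x)<1/K\quad\text{or}\quad 0<h(x)-y_3<1/K
$$
there is a net with these boundary values that is bounded by $K$ together with
its first derivatives.

Let $p\ge2$, $q\ge3$, $p+q<n$, and put $\mu=p+q-5$, $d=n-p-q+3$. The helix
$v\mapsto(v,\cos v,\sin v)$ is null both in $\R^{2,1}$ and in $\R^{1,2}$. Let
$\Gamma$ be the product of $p-2$ helices in $\R^{2,1}$, $q-3$ helices in
$\R^{1,2}$, and the diagonal map $\R^d\to\R^{d,d}$. It is a null immersion of
$\R^{\mu+d}=\R^{n-2}$, and $g\times\Gamma$ is a null immersion of dimension $n$
in $E=\R^{n+p,n+q}$.

\begin{proposition}\label{nec}
Let $g$ be admissible. If $g\times\Gamma$ extends near $(x_*,v_*)$, then, for
one of the signs and all $x_0$ near $x_*$, $g$ bounds a net of some size at
$x_0$.
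\end{proposition}

\begin{proof}
There is a null map $F$ on $P=U\times[0,\delta)$, with $U$ a ball around
$(x_*,v_*)$, that equals $g\times\Gamma$ for $t=0$ and is an immersion for
$t>0$. Let $T_t$ be the tangent space of the slice $F(\cdot,t)$. Let $O_t$ be
spanned by $T_t$, the three derivatives $F_{x_ix_j}$, and the $\mu$ pure second
derivatives in the parameters of the helices. Then $O_t^\perp/T_t$ is a
Lorentzian plane for $t=0$, hence for small $t$. For $t>0$, \eqref{null} shows
that $\im dF/T_t$ is one of its two null lines. Therefore $\im dF$ extends
smoothly to $t=0$ as a horizontal bundle $R$, and there
$R=R^\pm\oplus\im d\Gamma$ for one of the signs.

At $t=0$, for a generic $Y$ tangent to $U$, the map $\phi^Y$ is onto
$R^\perp/R$ and its kernel is the linear factor of $\Gamma$. Let $\ell$ consist
of coordinates of that factor. The eigenspaces are lines, spanned by
$X_1,X_2,X_3$ and the tangents to the helices, and on $TU$ the $a_i$ are
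proportional to $\theta_1,\theta_2,\theta_3,dv_1,\dots,dv_\mu$. These are
pairwise independent, so Lemma~\ref{str} applies on $P$ near $t=0$. By (a), the
equations $a_i=0$ for $i\ge4$ and $d(\ell\circ F)=0$ define an involutive
distribution of rank three, transversal to $t=0$. Let $P'$ be its leaf through
$(x_*,v_*,0)$. The boundary of $P'$ is a piece of $V\times\{v_*\}$.

Extend $\pi$ by zero on the other factors of $E$, and normalize the
eigenvectors by $y_3(\pi X_i)=1$ for $i\le3$. By (b) and (c), on $P'$ we have
$$
dF=\sum_{i\le3}\vartheta_iX_i,\qquad
dX_i\equiv\sum_{j\le3,\ j\ne i}\gamma_{ij}\vartheta_j(X_j-X_i)\mod\vartheta_i,
$$
where $\vartheta_i$ is a nonzero multiple of $a_i$, and everything is smooth up
to $t=0$. In suitable coordinates on $P'$ we have $\pi F=(x,H(x,t))$, with
$H(x,0)=h(x)$ and $H_t\ne0$ for $t>0$. So $\pi F$ maps $P'$ bijectively onto a
one-sided neighborhood of a piece of $\Sigma_g$. There $e_i=\pi X_i$ and the
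$\gamma_{ij}$ form a net with the boundary values of $g$.

Each component of the net has bounded derivatives along the slices
$t=\text{const}$. By \eqref{net}, it also has a bounded derivative along some
$e_k$, and the $e_k$ are uniformly transversal to the complexified tangent
planes of the slices. So all first derivatives are bounded.
\end{proof}

If $g$ is analytic, the same argument applied to $g^\pm$ gives an analytic net
on a full neighborhood of $\Sigma_g$ with the boundary values of $g$. By
Lemma~\ref{str}(a) and the holomorphic Frobenius theorem, there are then local
analytic coordinates $(z,u)\in\C\times\R$ in which $e_1,e_2,e_3$ are
proportional to $\partial_z,\partial_{\bar z},\partial_u$.

\subsection*{Instability}

The next result says that a small motion inside $g^-$ destroys the nets of
sign $+$. The same holds with the signs exchanged.

\begin{proposition}\label{inst}
Let $g$ be admissible and analytic near a closed disc $\bar D$ that contains
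$\{|x-x_0|<1/K\}$, and let $m\ge5$. Let $\kappa$ be an affine function with
$\kappa(x_0)=0$ such that $d\kappa$ and the form $\theta_3$ of sign $+$ are
independent at $x_0$. Put
$$
g_\lambda(x)=g^-\big(x,\,h(x)+\lambda^{-m}\cos\lambda\kappa(x)\big).
$$
If $\lambda$ is large, no admissible $g'$ with
$\|g'-g_\lambda\|_{C^4(D)}\le\lambda^{-m}$ bounds a net of sign $+$ and size
$K$ at $x_0$.
\end{proposition}

\begin{proof}
Suppose that such $g'$ exist for a sequence $\lambda\to\infty$. We may assume
that all the half cylinders lie on the same side. Constants will not depend on
$\lambda$. Put $\epsilon=\lambda^{4-m}$, $\Sigma=\Sigma_g$ and
$\Sigma'=\Sigma_{g'}$. These graphs are $O(\lambda^{-m})$-close in $C^0$ and
$O(\lambda^{1-m})$-close in $C^1$. Let $w$ be the list of the scalar components
of the difference between the net bounded by $g'$ and the analytic net
$(e_i,\gamma_{ij})$ of $g$. Subtracting the equations \eqref{net} and using the
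$C^1$ bounds, we see that each component $w_A$ satisfies
\begin{equation}\label{ineq}
|e_k(w_A)|\le C|w|\quad\text{for some }k.
\end{equation}
For $w_{31}=\gamma'_{31}-\gamma_{31}$ we have $k=2$.

\smallskip\noindent{\it Boundary values.}
Let $\xi^-=\partial g^-/\partial y_3\in R^-\setminus T$. The $3$-jet of $g'-g$
is $O(\epsilon/\lambda)$, and
$\partial^4(g'-g)=\epsilon\cos(\lambda\kappa)\,d\kappa^4\,\xi^-
+O(\epsilon/\lambda)$. Hence, on $\Sigma'$,
\begin{equation}\label{data}
|w|\le C\epsilon,\qquad
w_{31}=\epsilon A(x)\cos\lambda\kappa+O(\epsilon/\lambda),
\end{equation}
for a smooth function $A$. We claim that $A(x_0)\ne0$. Let a dot denote the
derivative when the $2$-jet of $g$ is fixed and $\partial^3g$ moves in the
direction $d\kappa^3\xi^-$. By \eqref{bv}, for a real $Z\ne0$ in
$\ker\theta_3$,
$$
d\kappa(Z)\,\dot e_3=A\vartheta_1(Z)(e_1-e_3)+\bar A\vartheta_2(Z)(e_2-e_3).
$$
If $A(x_0)=0$, then $\dot e_3=0$ there. Since $R^+$ depends only on the
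$2$-jet, $\dot X_3=0$, and \eqref{cube} gives
$\la X_3,\xi^-\ra\,d\kappa^3=3\theta_3^2\dot\theta_3$. But
$\la X_3,\xi^-\ra\ne0$ because $X_3\in R^+\setminus T$. So $d\kappa$ is a
multiple of $\theta_3$, contrary to our choice.

\smallskip\noindent{\it A weighted estimate.}
Center the coordinates $(z,u)$ at the point of $\Sigma$ over $x_0$. The surface
$\Sigma$ cuts each plane $u=\text{const}$ in an analytic curve on which
$\kappa$ is a regular parameter. So there is an analytic function
$\zeta(z,u)$, a holomorphic coordinate for each fixed $u$, that equals $\kappa$
on $\Sigma$. Then $\Sigma=\{\im\zeta=0\}$, and $\partial_u$ is transversal to
$\Sigma$. After changing the signs of $\kappa$ and $u$ if necessary, the half
cylinders lie on the side toward which $\im\zeta$ increases, and
$\partial_u\im\zeta>0$. Put
$$
\rho=\re(i\zeta-\zeta^2-u^2).
$$
Fix a small neighborhood of the origin on which $\partial_u\rho<0$ and
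$|\zeta|<1/2$. For small $\eta>0$, let $\Omega$ be the part of the half
cylinder in this neighborhood where $\rho>-\eta$. For large $\lambda$ it has
diameter at most $C\sqrt\eta$, and its boundary lies in
$\Sigma'\cup\{\rho=-\eta\}$. Also $\rho\le C\lambda^{-m}$ on $\Sigma'$.

For $\tau>0$ let $L=\sup_\Omega e^{\tau\rho}|w|$. If $k=2$ in \eqref{ineq},
then on each plane $u=\text{const}$ the $\bar z$-derivative of
$e^{\tau(i\zeta-\zeta^2-u^2)}w_A$ is bounded by $CL$. Subtracting the Cauchy
transform of this derivative and applying the maximum principle, we get
$$
\sup_\Omega e^{\tau\rho}|w_A|\le\sup_{\partial\Omega}e^{\tau\rho}|w|
+C\sqrt\eta\,L .
$$
For $k=1$ apply this to $\bar w_A$. For $k=3$ the same bound follows by
integrating along the $u$-line from $\Sigma'$, since $\rho$ decreases along it.
The constant does not depend on $\tau$ or $\eta$. We fix $\eta$ so small that
the last term can be absorbed, and take $\tau=\eta^{-1}\log(1/\epsilon)$, which
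is a constant times $\log\lambda$. By \eqref{data} and the boundedness of $w$,
\begin{equation}\label{wt}
e^{\tau\rho}|w|\le C(\epsilon+e^{-\tau\eta})\le C\epsilon\quad\text{on }\Omega .
\end{equation}

\noindent{\it The contradiction.}
Work in the plane $u=0$ with the coordinate $\zeta$. Let $\chi$ be a fixed
cutoff function, equal to $1$ near $0$, with small support in
$\{\rho>-\eta\}$. Put $\Theta=\chi\,w_{31}\,e^{i\lambda\zeta-\tau\zeta^2}$. The
exponential has modulus $e^{\tau\rho}e^{-(\lambda-\tau)\im\zeta}$. So
\eqref{ineq} and \eqref{wt} give
$|\partial_{\bar\zeta}\Theta|\le C\epsilon\,e^{-(\lambda-\tau)\im\zeta}$, and by
Stokes' theorem
$$
\Big|\int_{\Sigma'\cap\{u=0\}}\Theta\,d\zeta\Big|\le C\epsilon/\lambda .
$$
On the other hand, by \eqref{data} this integral equals
$$
\epsilon\int_\R\chi A\cos(\lambda\kappa)\,e^{i\lambda\kappa-\tau\kappa^2}d\kappa
+O(\epsilon/\lambda)
=\epsilon\,\tau^{-1/2}\Big(\frac{\sqrt\pi}{2}A(x_0)+o(1)\Big),
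$$
where the term containing $e^{2i\lambda\kappa}$ is estimated by integration by
parts. Since $A(x_0)\ne0$ and $\lambda\tau^{-1/2}\to\infty$, the two
statements are incompatible.
\end{proof}

\section{Global applications}\label{sglob}

\begin{proof}[Proof of Theorem~\ref{hyp}]
We use Proposition~29 of \cite{FG}, in the numbering of the arXiv version. It
states that, if $M^n$ is compact, $p+q<n$ and $\min\{p,q\}\le5$, then at every
point $f$ and $\hat f$ have unit normal vectors with the same shape operator.
Take a maximal family of disjoint open sets on each of which the pair
singularly extends isometrically. Outside the closure of their union, $\hat f$
is a strongly genuine deformation of $f$, and Theorem~\ref{local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We may assume that $p\le q$, so $q\ge3$. We first deform $g_0$ into a surface
that bounds no net. Take concentric discs
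$V\Supset D_0\Supset D_1\Supset\cdots$, all containing a disc $D$. List as a
sequence $(\sigma_j,x_j,K_j)$, $j\ge0$, all the triples formed by a sign, a
rational point and a positive integer with $\{|x-x_j|<1/K_j\}\subset D$.

We construct inductively admissible immersions $g_j$ of $V$, analytic near
$\bar D_j$, with $\pi g_j=(x,h_j)$, and a map $\Phi(x,s)$ on the strips
$2^{-j-1}\le s\le2^{-j}$. Given $g_j$, choose $\kappa_j$ as in
Proposition~\ref{inst} for the sign $\sigma_j$ and the point $x_j$, and let
$m_j=j+5$. Let $\chi_j(x)$ be supported in $D_j$ and equal to $1$ near
$\bar D_{j+1}$. Let $\psi_j(s)$ equal $1$ near $2^{-j-1}$ and $0$ near
$2^{-j}$. On the $j$-th strip define
$$
\Phi(x,s)=g_j^{-\sigma_j}\big(x,\,h_j(x)
+\psi_j(s)\chi_j(x)\lambda_j^{-m_j}\cos\lambda_j\kappa_j(x)\big)
\quad\text{for }x\in D_j,
$$
and $\Phi(x,s)=g_j(x)$ for $x\notin D_j$. Put $g_{j+1}=\Phi(\cdot,2^{-j-1})$.
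The map $\Phi$ is null on the strip, because locally it factors through a null
map, and $g_{j+1}$ is analytic near $\bar D_{j+1}$. We take $\lambda_j$ so large
that Proposition~\ref{inst} holds for $g_j$ and $(\sigma_j,x_j,K_j)$, and that
on the strip
$$
\|\Phi-g_j\|_{C^{j+4}}\le2^{-j-2}
\min\{\delta_0,\lambda_0^{-m_0},\dots,\lambda_{j-1}^{-m_{j-1}}\}.
$$
This is possible since the left side is $O(1/\lambda_j)$.

The $g_j$ converge in $C^\infty$ to an admissible $g_\infty$, and
$\|g_\infty-g_{j+1}\|_{C^4}\le\lambda_j^{-m_j}$ for all $j$. Hence $g_\infty$
bounds no net, of either sign or any size, at any rational point of $D$. By
Proposition~\ref{nec}, $g_\infty\times\Gamma$ extends on no open subset of
$D\times\R^{n-2}$. Set $\Phi=g_\infty$ for $s\le0$ and $\Phi=g_0$ for $s\ge1$.
By the estimates above, $\Phi$ is a smooth null map on $V\times\R$. Each
$\Phi(\cdot,s)$ is an immersion, and equals $g_0$ outside $D_0$.

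We now close up. The surface $g_0$ is the restriction of $G_0$ to a small piece
of a graph in $\C\times\R$, which we identify with $V$. Choose an embedded
sphere $S^n\subset\C\times\R\times\R^{n-2}$ that contains
$V\times\{|v|<2\}$ as an open subset. To do so, flatten the graph by a
diffeomorphism and take a smooth convex hypersurface with a large flat face.
Define $G\colon S^n\to E$ by
$$
G(x,v)=\big(\Phi(x,|v|^2-1),\,\Gamma(v)\big)\quad\text{on }V\times\{|v|<2\},
$$
and by $G=G_0\times\Gamma$ elsewhere. The two expressions agree when
$|v|^2\ge2$ or $x\notin D_0$, so $G$ is smooth. It is null, and it is an
immersion because $\Gamma$ and each $\Phi(\cdot,s)$ are. Its components $f$ and
$\hat f$ are therefore immersions that induce the same metric on $S^n$.

On $U=D\times\{|v|<1\}$ we have $G=g_\infty\times\Gamma$, so $\hat f|_U$ is a
strongly genuine deformation of $f|_U$. The linear factor of $\Gamma$ gives
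common rulings of dimension $d=n-p-q+3$. A vector $Z$ tangent to any common
ruling satisfies $\beta(Z,Z)=0$. The three second derivatives of $g_\infty$ and
those of the helices are independent modulo $T$, so $Z$ is tangent to the
linear factor. Hence there are no larger common rulings.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Rigidity holds for $p+q\le4$ by Corollary~2 of \cite{FG}, and for
$\{p,q\}=\{1,4\}$ by Theorem~\ref{hyp}. In all the other cases of the statement
$p,q\ge2$ and $p+q\ge5$, and Theorem~\ref{sharp} shows that it fails.
\end{proof}

\end{document}
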